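\documentclass[12pt,aps,prd,preprint,tightenlines,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Neutralino Dark Matter below the Pion Mass in the NMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scans of the next-to-minimal supersymmetric standard model made after the Higgs discovery
find thermal neutralino dark matter no lighter than about 1 GeV.
We show analytically that the observed relic abundance is also obtained by an almost pure singlino
with a mass between 115 and 133 MeV.
Near the Peccei-Quinn limit, a radiative singlino mass can partly cancel the tree-level one.
This enhances the coupling to the light CP-odd scalar, which then decays invisibly.
We bound the relic abundance from both sides without assuming kinetic equilibrium with the plasma,
and check the limits from direct detection, the CMB, and $Z$, Higgs and meson decays.
For a CP-odd scalar between 260 and 400 MeV, the same equations exclude dark matter masses from 10 to 100 MeV.
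\end{abstract}

\maketitle

\section{Introduction}
A Higgs boson at 125 GeV and the absence of superpartners at the LHC point to heavy soft masses.
The lightest neutralino need not share this scale, and one may ask how light it can be as thermal dark matter (DM).
In the minimal supersymmetric model with heavy sfermions, the LZ data close the window below 100 GeV \cite{Bao}.
There is more room in the Next-to-Minimal Supersymmetric Standard Model (NMSSM) \cite{Review}, with
\begin{eqnarray}\label{W}
W=\lambda S H_u\cdot H_d+\frac{\kappa}{3}S^3 .
\end{eqnarray}
For small $\kappa$ an approximate Peccei-Quinn (PQ) symmetry keeps the singlino light,
together with a CP-odd scalar $A_1$ through which it annihilates.

Mou, Wu and Zheng \cite{Source} found that such DM survives direct detection and invisible decay limits
at masses of several GeV, with a benchmark at 9 GeV.
Barman et al.\ \cite{Barman} reached about 1 GeV, which to our knowledge is the lowest mass obtained with LHC-era constraints.
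Both scans take $\kappa>0$ and $|\mu|<1$ TeV.
Much earlier, Gunion, Hooper and McElrath \cite{GHM} proposed a range starting at 100 MeV.
Their study predates the Higgs discovery, Planck, LHCb and NA62,
and it leaves single $A_1$ emission out of $K^+\to\pi^++\text{invisible}$.
It also found that a nearly pure singlino cannot satisfy $m_{A_1}>2m_{\tilde\chi^0_1}$, so that a bino admixture was needed.

Here we construct a solution with $\kappa<0$ in which a $99.8\%$ pure singlino makes up all of the DM and has a mass in the interval
\begin{eqnarray}\label{Main}
115~\text{MeV}\lesssim m_{\tilde\chi^0_1}\lesssim 133~\text{MeV}.
\end{eqnarray}
This is more than seven times lighter than in \cite{Barman}, and about seventy times lighter than the benchmark of \cite{Source}.
No field is added to the NMSSM, and the cosmology is standard.
The price is a tuning of parameters, which we quantify.

Several ingredients are known.
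The radiative mass of the CP-even singlet was used in \cite{Draper},
and radiative axino and singlino masses in \cite{Goto,Ishikawa}.
Resonances have been used to reconcile sub-GeV DM with the CMB \cite{Resonance},
and the coupled evolution of DM density and temperature follows \cite{Binder}.
What we add is the use of the mass cancellation to hide $A_1$,
the two-sided bounds on the coupled equations, and the resulting mass range.

In Sec.~II we derive the couplings of the light states, the relic abundance and the detection rates.
Sec.~III treats collider constraints, including rare meson decays, and Sec.~IV concludes.
The loop calculations are collected in the appendix.
All numbers follow from the displayed formulas, and no numerical scan is used.

\section{Sub-GeV Singlino Dark Matter in NMSSM}
We write $S=(s+\sigma/\sqrt2)e^{ia/f}$, with $f=\sqrt2 s$, $\mu=\lambda s$ and $v=174$ GeV.
For $s\gg v$ we have $A_1\simeq a$, and $\tilde\chi^0_1$ is essentially the singlino $\chi$.
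Their masses are denoted by $m_a$ and $m$.
After the heavy states are integrated out,
\begin{eqnarray}\label{Leff}
\mathcal L\supset-\frac12\left(2\kappa s\,e^{ia/f}+m_0\,e^{-2ia/f}\right)\chi\chi+\text{h.c.}
\end{eqnarray}
The first term comes from Eq.~(\ref{W}).
The second survives at $\kappa=0$, so its phase is fixed by the PQ symmetry $a\to a+\alpha f$, $\chi\to e^{i\alpha}\chi$.
As shown in the appendix,
\begin{eqnarray}\label{m0}
m_0=\lambda^2\sin2\beta\left[\frac{v^2}{\mu}+\frac{\mu}{8\pi^2}\frac{M_A^2}{M_A^2-\mu^2}\ln\frac{M_A^2}{\mu^2}\right],
\end{eqnarray}
where $M_A$ is the mass of the heavy Higgs doublet.
Expanding Eq.~(\ref{Leff}) gives the DM mass and the magnitude of the coupling $\frac{i}{2}g\,a\bar\chi\gamma_5\chi$,
\begin{eqnarray}\label{mg}
m=2\kappa s+m_0,\qquad g=\frac{3m_0-m}{f}.
\end{eqnarray}
For $\kappa<0$ the two terms of Eq.~(\ref{Leff}) cancel in $m$ but add in $g$.
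Hence $g$ can far exceed the value of order $m/f$ expected for a Goldstone boson.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline\hline
$\lambda$ & $\tan\beta$ & $f$ & $\mu$ & $m_{\tilde f},\,M_{1,2,3}$ & $A_\lambda\simeq M_A$ & $A_\kappa$ & $\kappa$\\
\hline
0.5 & 30 & 5 & 1.77 & 100 & $\simeq53$ & $\simeq0.5$ & $\simeq-3.8\times10^{-4}$\\
\hline\hline
\end{tabular}
\caption{Input parameters, with masses in TeV. Soft terms are real and flavor universal, and $A_{t,b}=0$.
The precise values of $A_\lambda$, $A_\kappa$ and $\kappa$ are traded for the Higgs mass, $m_a$ and $m$.}
\label{Input}
\end{center}
\end{table}

The inputs of Table~\ref{Input} give $m_0=2.82$ GeV and $g=1.7\times10^{-3}$.
The appendix shows that they are compatible with a 125 GeV Higgs boson and that $m_\sigma\simeq560$ GeV.
This radiative mass removes the tachyon that obstructed $m_a>2m$ in \cite{GHM}.
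We study two points,
\begin{eqnarray}
\text{I}:\ m_a=270~\text{MeV},\qquad\qquad \text{II}:\ m_a=380~\text{MeV}.
\end{eqnarray}
Point I gives Eq.~(\ref{Main}). At point II the decay $K\to\pi A_1$ is kinematically closed.

The Yukawa couplings of $a$ are $m_f\sin^2\beta/f$ for down-type fermions and $m_f\cos^2\beta/f$ for up-type ones \cite{Freytsis}.
Since $m_a<3m_\pi$, only two widths matter,
\begin{eqnarray}\label{Widths}
\Gamma_\mu=\frac{m_am_\mu^2\sin^4\beta}{8\pi f^2}\sqrt{1-\frac{4m_\mu^2}{m_a^2}},\qquad
\Gamma_\chi=\frac{g^2m_a}{16\pi}\sqrt{1-\frac{4m^2}{m_a^2}} .
\end{eqnarray}
One finds $\Gamma_\mu=2.98\times10^{-12}$ GeV at point I and $5.60\times10^{-12}$ GeV at point II.
We define $\epsilon$ by $m_a=(2+\epsilon)m$ and vary $m$ at fixed $m_a$ over
\begin{eqnarray}\label{Range}
0.03\le\epsilon\le0.35 .
\end{eqnarray}
In this range $\Gamma_\chi/\Gamma_\mu\gtrsim860$ at point I and $\gtrsim630$ at point II.
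We shall show that the observed abundance is reached inside this range, and that the constraints hold on all of it.

\subsection{Relic Abundance}
DM annihilates through $\chi\chi\to A_1\to\mu^+\mu^-$ and freezes out at $T<10$ MeV, where $g_*=10.75$.
Its elastic scattering on the plasma is then negligible, so its temperature $T_\chi$ need not equal $T$.

The DM distribution nevertheless stays Maxwellian, because $\chi\chi\to A_1\to\chi\chi$
is faster than annihilation by $\Gamma_\chi/\Gamma_\mu$ for every momentum.
To quantify this, take the lowest isotropic distortion that is not conserved,
$\psi=z^2-5z+15/4$ with $z=p^2/2mT_\chi$ and $\langle\psi^2\rangle=15/2$.
A collision rotates the relative velocity ${\bf w}$, with $w^2=4\epsilon$, at fixed center-of-mass velocity ${\bf V}$.
It changes $\psi_1+\psi_2$ by $\delta\psi=m^2[({\bf V}\cdot{\bf w}')^2-({\bf V}\cdot{\bf w})^2]/2T_\chi^2$,
so that $\langle\delta\psi^2\rangle=\frac83(\epsilon m/T_\chi)^2$.
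The ratio of the relaxation rate to the annihilation rate is therefore
\begin{eqnarray}
\frac{\Gamma_\chi}{\Gamma_\mu}\frac{\langle\delta\psi^2\rangle}{4\langle\psi^2\rangle}
=\frac{4}{45}\frac{\Gamma_\chi}{\Gamma_\mu}\left(\frac{\epsilon m}{T_\chi}\right)^2\gtrsim20
\qquad\text{for } T_\chi\le m/20 .
\end{eqnarray}

The same reaction keeps $A_1$ in chemical equilibrium with the DM,
\begin{eqnarray}
n_a=\frac{n_\chi^2}{4}\left(\frac{2\pi m_a}{m^2T_\chi}\right)^{3/2}e^{-\epsilon m/T_\chi}\ll n_\chi .
\end{eqnarray}
Each decay to muons removes two DM particles and a kinetic energy $\epsilon m+3T_\chi/2$.
Each inverse decay supplies two particles and $\epsilon m+3T/2$.
Let $x=m/T$, $\tau=T_\chi/m$ and $u=x^2\tau$, and let $Y$ be the ratio of $n_\chi$ to the entropy density.
The balance of number and energy then reads
\begin{eqnarray}
Y'&=&P-R,\label{BY}\\
\frac{Yu'}{x^2}&=&P\left(\frac\epsilon3+\frac1{2x}-\tau\right)+R\left(\frac\tau2-\frac\epsilon3\right),\label{Bu}
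\end{eqnarray}
where a prime is $d/dx$. The removal and production terms are
\begin{eqnarray}\label{RP}
R=\frac{C}{x^2}Y^2\phi(\tau),\qquad P=\frac{C}{x^2}Y_{\rm eq}^2\,\phi(1/x),\qquad \phi(\tau)=\tau^{-3/2}e^{-\epsilon/\tau},
\end{eqnarray}
with
\begin{eqnarray}\label{C}
Y_{\rm eq}=0.0269\,x^{3/2}e^{-x},\qquad C=\frac{(2+\epsilon)^{3/2}}{0.0269}\,\frac{\Gamma_\mu M_P}{5.44\,m^2},
\end{eqnarray}
and $M_P=1.22\times10^{19}$ GeV.
The function $\phi$ increases for $\tau<2\epsilon/3$ and decreases above it.
The evolution starts in equilibrium, and the abundance today is
\begin{eqnarray}
\Omega h^2=2.74\times10^8\,(m/\text{GeV})\,Y_\infty ,
\end{eqnarray}
to be compared with $0.120\pm0.001$ \cite{Planck}.

{\it Lower bound.}
For $\epsilon x\ge3/2$ the solution cannot leave the region $Y\ge Y_{\rm eq}$, $u\le x$.
On the boundary $Y=Y_{\rm eq}$ we have $\tau\le1/x\le2\epsilon/3$, hence $R\le P$ and $Y'\ge0>Y_{\rm eq}'$.
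On the boundary $u=x$ we have $R\ge P$, and the right side of Eq.~(\ref{Bu}) equals $(P-R)(\epsilon/3-1/2x)\le0$, hence $u'\le0<1$.
Inside the region, $(1/Y)'\le C\phi(1/x)/x^2=Cx^{-1/2}e^{-\epsilon x}$.
Integrating from any $x_0$ in it gives
\begin{eqnarray}\label{Lower}
\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_0)}+\frac{C\,e^{-\epsilon x_0}}{\epsilon\sqrt{x_0}} .
\end{eqnarray}
At $\epsilon=0.35$ both points have $C<6.8\times10^{10}$.
For $x_0=18$ the two terms are about $3.2\times10^7$ and at most $8.5\times10^7$.
Thus $Y_\infty>8.5\times10^{-9}$ and
\begin{eqnarray}\label{Over}
\Omega h^2>0.26~~(\text{I}),\qquad \Omega h^2>0.37~~(\text{II})\qquad\text{at }\epsilon=0.35 .
\end{eqnarray}

{\it Upper bound.}
At $\epsilon=0.03$ both points have $3.8\times10^{10}<C<4.1\times10^{10}$.
At $x=20$ one finds $Y_{\rm eq}=4.96\times10^{-9}$, $P<1.25\times10^{-7}$ and $r\equiv P/Y_{\rm eq}>23$.
Linearizing Eqs.~(\ref{BY}) and (\ref{Bu}) gives, to leading order in $1/r$ and $1/x$,
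\begin{eqnarray}
\frac{Y}{Y_{\rm eq}}-1=\frac{1+\frac23(\epsilon x-\frac32)^2}{2r},\qquad
\frac ux-1=\frac{1-\frac23\epsilon x}{r}.
\end{eqnarray}
Both departures from equilibrium are about $3\%$ at $x=20$. We allow $10\%$ and proceed in three steps.

First, we limit the heating of the DM. Eqs.~(\ref{BY}) and (\ref{Bu}) imply
\begin{eqnarray}\label{J}
(Yu^2)'=x^4\tau\left[P\left(\frac{2\epsilon}3+\frac1x-\tau\right)-\frac{2\epsilon}3R\right]
\le\frac{Px^2}{4}\left(1+\frac{2\epsilon x}{3}\right)^2 ,
\end{eqnarray}
where we dropped the $R$ term and maximized over $\tau$.
For $x\ge20$ the last expression is below $2.45\times10^{-5}e^{-1.77(x-20)}$.
Since $Yu^2<2.7\times10^{-6}$ at $x=20$, it follows that $Yu^2<1.7\times10^{-5}$ at all later times.

Second, we limit the cooling.
If $u=14$ at some $20<x<\sqrt{700}$, then $2\epsilon/3<\tau<\epsilon/3+1/2x$, and both terms of Eq.~(\ref{Bu}) are positive.
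Since $u(20)\ge18$, we conclude that $u\ge14$, and so $\tau\ge2\epsilon/3$, up to $x=\sqrt{700}$.

Third, suppose that $Y\ge10^{-9}$ on the whole interval $23\le x\le\sqrt{700}$.
The first step gives $u<131$ there, and the second then gives $\phi(\tau)\ge\phi(131/x^2)$. Therefore
\begin{eqnarray}
\left(\frac1Y\right)'=\frac{C\phi(\tau)}{x^2}-\frac{P}{Y^2}\ge\frac{C\,e^{-21/131}}{131^{3/2}}\,x-10^{18}P .
\end{eqnarray}
From Eq.~(\ref{RP}), $\int_{23}^\infty P\,dx\le P(23)/1.92<2.1\times10^{-10}$.
Integration over the interval thus yields $1/Y>1.84\times10^9-0.21\times10^9$ at its end, which contradicts the supposition.
So $Y<10^{-9}$ at some $x\ge23$, and later production adds less than $2.1\times10^{-10}$.
Hence $Y_\infty<1.21\times10^{-9}$ and
\begin{eqnarray}\label{Under}
\Omega h^2<0.045~~(\text{I}),\qquad \Omega h^2<0.063~~(\text{II})\qquad\text{at }\epsilon=0.03 .
\end{eqnarray}

The abundance is continuous in $\epsilon$.
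By Eqs.~(\ref{Over}) and (\ref{Under}) it equals $0.120$ at a mass in the interval
\begin{eqnarray}\label{Result}
m=115\text{--}133~\text{MeV}~~(\text{I}),\qquad m=162\text{--}187~\text{MeV}~~(\text{II}).
\end{eqnarray}
Eqs.~(\ref{BY})--(\ref{C}) omit relativistic corrections of $10$--$20\%$,
whereas each end of the interval has a margin of about two or more.

Eq.~(\ref{Lower}) also shows that there is little room to go lower with such an $A_1$.
Take $260\le m_a/\text{MeV}\le400$ and $f\ge2$ TeV, as radiative $\Upsilon$ decays require (see Sec.~III and \cite{Freytsis}).
Then $\Gamma_\mu\le1.12\times10^{-10}m_a$ and $C/m\le1.4\times10^{11}(2+\epsilon)^{9/2}~\text{GeV}^{-1}$.
A mass between 10 and 100 MeV means $\epsilon\ge0.6$, where $(2+\epsilon)^{9/2}e^{-17\epsilon}/\epsilon$ is decreasing.
With $x_0=17$ we get $1/(mY_\infty)<(1.29+0.16)\times10^9~\text{GeV}^{-1}$, or $\Omega h^2>0.18$.
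This holds for Eqs.~(\ref{BY}) and (\ref{Bu}), and equally in the conventional treatment with $T_\chi=T$.

\subsection{Direct and Indirect Detection}
Spin-independent scattering proceeds through the SM-like Higgs $h$.
The first term of Eq.~(\ref{m0}) gives the coupling $\frac12y\,h\bar\chi\chi$,
with $y=\sqrt2\lambda^2v\sin2\beta/\mu=2.3\times10^{-3}$. Then
\begin{eqnarray}
\sigma_{\rm SI}=\frac{4m_r^2}{\pi}\left(\frac{0.3\,m_N\,y}{2\sqrt2\,v\,m_h^2}\right)^2<10^{-49}~\text{cm}^2,
\end{eqnarray}
where $m_r$ is the DM-nucleon reduced mass.
Spin-dependent scattering through the $Z$ boson depends on the higgsino components of the DM,
$|N_{13}^2-N_{14}^2|=(v/s)^2|\cos2\beta|=2.4\times10^{-3}$. Rescaling the result of \cite{Cohen} to light DM gives
\begin{eqnarray}
\sigma_{\rm SD}\simeq4\times10^{-38}~\text{cm}^2\,(N_{13}^2-N_{14}^2)^2\,\frac{m_r^2}{m_N^2}<10^{-44}~\text{cm}^2 .
\end{eqnarray}
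Xenon recoils carry at most a few eV, far below the LZ threshold.
Both cross sections are many orders of magnitude below the limits from the Migdal effect \cite{PandaX}.

The resonance needs a relative velocity above $0.3$, so it is inactive at recombination and in halos.
The annihilation cross section at rest is
\begin{eqnarray}
\sigma v=\frac{2g^2m\,\Gamma_\mu|_{m_a\to2m}}{(m_a^2-4m^2)^2}\le\frac{g^2\Gamma_\mu}{8m^3\epsilon^2}
<6\times10^{-30}~\text{cm}^3/\text{s}.
\end{eqnarray}
This gives $\sigma v/m<5\times10^{-29}~\text{cm}^3\,\text{s}^{-1}\text{GeV}^{-1}$.
The CMB bound $f_{\rm eff}\,\sigma v/m<3.2\times10^{-28}$ in the same units \cite{Planck}
is met even for a deposition efficiency $f_{\rm eff}=1$.

For supernova cooling we give only an estimate.
A thermal singlino annihilates at the rate $\Gamma_\mu(m_a/m)^{3/2}e^{-(m_a-m)/T}$.
At $T=12$ MeV for point I, or 15 MeV for point II, this corresponds to a length of at most about 20 m.
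Singlinos therefore escape only from cooler layers.
The black-body flux $T^2(m^2+3mT+3T^2)e^{-m/T}/2\pi^2$ at these temperatures, through a sphere of radius 20 km,
amounts to at most $3\times10^{51}$ erg/s.
This is a tenth of the usual limit \cite{Raffelt}.

\section{Collider Constraints}
The higgsinos at 1.77 TeV are well beyond the present LHC reach \cite{Athron}.
The scalar $\sigma$ is produced only through its mixing angle $\theta$ with $h$, for which the appendix gives $\theta^2<0.014$.
The new invisible widths of the $Z$ and Higgs bosons are
\begin{eqnarray}
\Gamma(Z\to\chi\chi)&\simeq&0.165~\text{GeV}\,(N_{13}^2-N_{14}^2)^2\simeq1~\text{keV},\nonumber\\
\Gamma(h\to\chi\chi)&=&\frac{y^2m_h}{16\pi}\simeq13~\text{keV},\nonumber\\
\Gamma(h\to A_1A_1)&\simeq&\frac{\theta^2m_h^3}{32\pi f^2}<11~\text{keV}.
\end{eqnarray}
The first is far below the bound of 2 MeV \cite{LEP}.
The other two give a branching ratio under $1\%$, against a limit of $10.7\%$ \cite{ATLAS}.

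The decay length of $A_1$ is $c\tau<0.1~\mu$m, so beam dumps are not sensitive to it.
The important constraints come from meson decays.
For the $\Upsilon(1S)$, the Wilczek formula \cite{Wilczek} gives
\begin{eqnarray}
\text{Br}(\Upsilon\to\gamma A_1)=\frac{m_b^2\sin^4\beta}{2\pi\alpha f^2}\,\text{Br}(\Upsilon\to\mu^+\mu^-)\simeq5\times10^{-7}.
\end{eqnarray}
QCD corrections lower this value, and the limits on an invisible scalar are of order $10^{-6}$ \cite{Upsilon}.

Flavor-changing couplings $(k_{ij}/f)\,\partial_\mu a\,\bar d_i\gamma^\mu P_Ld_j$ arise at one loop,
\begin{eqnarray}\label{k}
|k_{ij}|=\frac{y_t^2|V_{ti}V_{tj}|}{32\pi^2}X,\qquad
X\simeq\cos^2\beta\left(\ln\frac{M_A^2}{m_t^2}-2.5\right)+\frac{2\mu^2}{m_{\tilde t}^2}\left(\ln\frac{m_{\tilde t}^2}{\mu^2}-1\right),
\end{eqnarray}
with $y_t=m_t/v$ and $m_t=165$ GeV.
The first term is the large-$M_A$ limit of Eqs.~(11)--(13) of \cite{Freytsis}.
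The second is the higgsino-stop loop \cite{Hiller}, evaluated in the appendix.
They equal $0.010$ and $0.004$.
Higher orders are of size $\lambda^2\ln(\mu^2/m_t^2)/32\pi^2\simeq0.004$, so we use $X=0.02$.
Then $|k_{sb}|=2.3\times10^{-6}$ and $|k_{ds}|=2.0\times10^{-8}$.

With the form factor $f_0=0.33$,
\begin{eqnarray}
\text{Br}(B^+\to K^+A_1)\simeq\frac{|k_{sb}|^2f_0^2\,m_B^3}{64\pi f^2\,\Gamma_B}\simeq4\times10^{-8},
\end{eqnarray}
while the limits on invisible decays are of order $10^{-6}$ or weaker \cite{Belle}.
The dimuon signal is smaller by $\Gamma_\mu/\Gamma_\chi$ and stays below $7\times10^{-11}$.
The strongest LHCb limit on this mode, for any mass and lifetime, is $2\times10^{-10}$ \cite{LHCb}.
Here the enhancement in Eq.~(\ref{mg}) is essential.
For $g\sim m/f$ the dimuon mode would dominate, and the signal would be hundreds of times larger.

Kaon decays concern only point I.
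We use the leading-order chiral amplitude in Eq.~(16) of \cite{Bauer},
with $c_{GG}=-3/2$, $c_{dd}=c_{ss}\simeq1$ and $c_{uu}\simeq0$:
\begin{eqnarray}
|\mathcal A|&\le&\frac{|N_8|}{4f}\left|\,2(m_K^2-m_\pi^2+m_a^2)
-\frac{6(m_K^2-m_a^2)(4m_K^2-4m_\pi^2+m_a^2)}{4m_K^2-m_\pi^2-3m_a^2}\right|\nonumber\\
&&+\,\frac{m_K^2-m_\pi^2}{2f}|k_{ds}|\simeq6.2\times10^{-12}~\text{GeV},
\end{eqnarray}
where $|N_8|=1.53\times10^{-7}$.
Thus $\text{Br}(K^+\to\pi^+A_1)=|{\bf p}_\pi||\mathcal A|^2/(8\pi m_K^2\Gamma_K)\lesssim1.6\times10^{-8}$.
The NA62 and KOTO searches for an invisible particle end at a mass of 260 MeV,
and no bound is available above it \cite{NA62,DiLuzio}.

The visible rate is at most $2\times10^{-11}$.
The NA62 sample of 27679 $K^+\to\pi^+\mu^+\mu^-$ events corresponds to a branching ratio of $9.15\times10^{-8}$ \cite{NA62},
so about six signal events are expected at most.
A search window is about $0.75$ MeV wide and holds on average some 150 background events.
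The signal is then half a standard deviation, and is not excluded.
Table~\ref{Output} collects the results.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|c|c|c}
\hline\hline
 & Point I & Point II & Limit\\
\hline
$m_{A_1}$ (MeV) & 270 & 380 & \\
$m_{\tilde\chi_1^0}$ (MeV) & 115--133 & 162--187 & \\
$\text{Br}(A_1\to\mu\mu)$ & $1.2\times10^{-3}$ & $1.6\times10^{-3}$ & \\
$\sigma v/m$ ($\text{cm}^3\,\text{s}^{-1}\text{GeV}^{-1}$) & $4.3\times10^{-29}$ & $2.1\times10^{-29}$ & $3.2\times10^{-28}$\\
$\Gamma^{inv}_Z$ (MeV) & $10^{-3}$ & $10^{-3}$ & 2\\
$\text{Br}^{inv}_h$ & $0.6\%$ & $0.6\%$ & $10.7\%$\\
$\text{Br}(\Upsilon\to\gamma A_1)$ & $5\times10^{-7}$ & $5\times10^{-7}$ & $\sim10^{-6}$\\
$\text{Br}(B\to KA_1)$ & $4\times10^{-8}$ & $4\times10^{-8}$ & $\sim10^{-6}$\\
$\text{Br}(B\to KA_1\to K\mu\mu)$ & $5\times10^{-11}$ & $7\times10^{-11}$ & $\ge2\times10^{-10}$\\
$\text{Br}(K\to\pi A_1)$ & $1.6\times10^{-8}$ & closed & none\\
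$\text{Br}(K\to\pi A_1\to\pi\mu\mu)$ & $2\times10^{-11}$ & closed & $\sim10^{-10}$\\
\hline\hline
\end{tabular}
\caption{Predictions for the inputs of Table~\ref{Input}.
Each rate is the largest value on the range in Eq.~(\ref{Range}), which contains a point with $\Omega h^2=0.120$.}
\label{Output}
\end{center}
\end{table}

\section{Conclusion}
The NMSSM admits thermal singlino DM that is lighter than the pion.
A partial cancellation in the singlino mass makes $A_1$ decay invisibly, while its small dimuon width sets the relic abundance.
For $m_{A_1}=270$ MeV the observed abundance is reached between 115 and 133 MeV,
within $35\%$ of the lower bound derived for an $A_1$ between 260 and 400 MeV.
A search for $K^+\to\pi^++\text{invisible}$ just above 260 MeV, at the level of $10^{-8}$, would test this point.
A modest improvement in $\Upsilon\to\gamma+\text{invisible}$ would test both points.

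The result has three limitations.
First, it is tuned. Besides the hierarchy between the weak scale and the soft masses,
$\kappa$ is adjusted to $5\%$ and $A_\kappa$ to a few parts in $10^5$.
Second, the spectrum is computed at one loop, and supernova cooling is only estimated.
Higher orders in $m$, $m_a$ and $m_h$ are absorbed by $\kappa$, $A_\kappa$ and $A_\lambda$,
and $g$ does not enter Eqs.~(\ref{BY}) and (\ref{Bu}).
Third, our lower bound does not cover $m_{A_1}<260$ MeV, where kaon decays call for a much larger $f$.

\appendix
\section{Masses and Couplings at One Loop}
We take $V_{\rm soft}\supset\lambda A_\lambda SH_u\cdot H_d+\frac13\kappa A_\kappa S^3+\text{h.c.}$,
with $\lambda$, $s$ and $A_\lambda$ positive.
At $\kappa=0$ the squared mass matrix of the doublets $(H_u,H_d^\dagger)$ is
\begin{eqnarray}\label{M2}
\mathcal M^2=\left(\begin{array}{cc}m_{H_u}^2+\mu^2&\mu A_\lambda\\ \mu A_\lambda&m_{H_d}^2+\mu^2\end{array}\right).
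\end{eqnarray}
Its lower eigenvalue $m_-^2$ is at the weak scale and is neglected in loops.
The upper one is $m_+^2=M_A^2=2\mu A_\lambda/\sin2\beta$.
Summing over the two components of the doublets,
\begin{eqnarray}\label{HH}
\langle H_u\cdot H_d\rangle=-\frac{\sin2\beta}{2}\left[v^2+2\int\frac{d^4k_E}{(2\pi)^4}
\left(\frac1{k_E^2}-\frac1{k_E^2+M_A^2}\right)\right].
\end{eqnarray}

Higgsino exchange generates $\mathcal L\supset(\lambda^2/\mu)H_u\cdot H_d\,\chi\chi$,
and hence a singlino mass $-2\lambda^2\langle H_u\cdot H_d\rangle/\mu$.
Under the loop integral, $1/\mu$ is replaced by the propagator $\mu/(k_E^2+\mu^2)$.
The integral is then finite and gives Eq.~(\ref{m0}).

The mass of $\sigma$ follows from the Coleman-Weinberg potential as a function of $t=\lambda^2|S|^2$,
\begin{eqnarray}
V_1=\frac{F(m_+^2)+F(m_-^2)-2F(t)}{16\pi^2},\qquad F(t)=t^2\left(\ln\frac t{Q^2}-\frac32\right).
\end{eqnarray}
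We work near the alignment condition $A_\lambda\sin2\beta=2\mu$, which means $dm_-^2/dt=0$ and $M_A\simeq\mu\tan\beta$.
The trace and determinant of Eq.~(\ref{M2}) then give $dm_+^2/dt=2$ and $d^2m_+^2/dt^2=-2/M_A^2$.
The soft mass of $S$ cancels the tadpole, and
\begin{eqnarray}
m_\sigma^2=2\lambda^2\mu^2\frac{d^2V_1}{dt^2}=\frac{\lambda^2\mu^2}{2\pi^2}\left(\ln\frac{M_A^2}{\mu^2}+1\right)\simeq(560~\text{GeV})^2 .
\end{eqnarray}
The remaining tree-level terms are negligible.

For stops at 100 TeV and large $\tan\beta$, the SM-like Higgs mass before singlet mixing is $m_{h,0}\simeq130$ GeV \cite{Bagnaschi}.
Loops involving $\lambda$ shift it by a few GeV, and we need only $125<m_{h,0}/\text{GeV}<140$.
The $h$-$\sigma$ entry of the mass matrix is $\lambda v(2\mu-A_\lambda\sin2\beta)$ at tree level, and it lowers this mass.
A shift of $A_\lambda$ by about $10\%$ or less gives $m_h=125$ GeV, with
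\begin{eqnarray}
\theta^2\simeq\frac{m_{h,0}^2-m_h^2}{m_\sigma^2-m_h^2}<0.014 .
\end{eqnarray}
The accompanying change of $M_A$ enters our rates only through logarithms.

To first order in $\kappa$, the potential of $a$ is
$[\frac23\kappa A_\kappa s^3+2\lambda\kappa s^2\langle H_u\cdot H_d\rangle]\cos(3a/f)$.
Evaluating Eq.~(\ref{HH}) at the scale $Q=M_A$ gives
\begin{eqnarray}
m_a^2=-3\kappa A_\kappa s+\frac92\lambda\kappa\sin2\beta\left(v^2+\frac{M_A^2}{8\pi^2}\right).
\end{eqnarray}
Each term has magnitude $2\times10^3~\text{GeV}^2$, and a light $A_1$ requires $A_\kappa\simeq3\lambda^2A_\lambda/8\pi^2\simeq0.5$ TeV.

Because of this cancellation we also check the second order in $\kappa$.
It is dominated by the response of the light doublet to the term $D|H|^2\cos(3a/f)$,
where $D=-\lambda\kappa s^2\sin2\beta\simeq160~\text{GeV}^2$.
With $\xi=1-\cos(3a/f)$, minimizing over $H$ gives
\begin{eqnarray}
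V(a)-V(0)=\frac{m_a^2f^2}{9}\,\xi-\frac{D^2v^2}{m_h^2}\,\xi^2 .
\end{eqnarray}
Since $\xi\le2$, the point $a=0$ is the lowest in this direction if $D<m_afm_h/(3\sqrt2v)$.
The right side is $230~\text{GeV}^2$ at point I and larger at point II, so the condition holds.

Finally, the phase of $\mu$ can be removed by rotating the superfield $H_d$.
This couples $\partial_\mu a/f$ to the current of $\tilde H_d$ with unit charge.
Inserting this vertex in the higgsino-$\tilde t_R$ self-energy of the left-handed down quarks gives
\begin{eqnarray}
|k_{ij}|=y_t^2|V_{ti}V_{tj}|\int\frac{d^4k_E}{(2\pi)^4}\frac{\mu^2}{(k_E^2+\mu^2)^2(k_E^2+m_{\tilde t}^2)} .
\end{eqnarray}
For $\mu\ll m_{\tilde t}$ this is the second term of Eq.~(\ref{k}).

\end{document}
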